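\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\diam{\mathrm{diam}}
\def\dist{\mathrm{dist}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\G}{\mathcal{G}^{\mathrm{cs}}}

\begin{document}
\begin{frontmatter}
\title{Stable bipartite graphs for the weighted safe set problem:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected graph with positive vertex weights. A nonempty vertex set $S$ is \textit{safe} if no component of $G[S]$ is adjacent to a heavier component of $G-S$. Fujita, Park and Sakuma gave a list of the connected bipartite graphs in which, for every choice of weights, some safe set of minimum weight is connected. We show that their theorem is false as stated, because the list omits infinitely many graphs, one of which has $14$ vertices. We then give a short proof of the corrected theorem. Its main family is indexed by the finite preorders whose classes all have at least two elements, and the earlier list covers the preorders with at most two classes.
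\end{abstract}
\end{frontmatter}

\section{Introduction}
All graphs are finite and simple. Throughout, $G$ is a connected graph with vertex set $V$. A \textit{weight function} $w$ assigns a positive real number to each vertex, and $w(S)$ denotes the total weight of $S\subseteq V$. We identify a component with its vertex set. A nonempty set $S$ is \textit{connected} if $G[S]$ is connected, and two disjoint sets are \textit{adjacent} if some edge joins them.

A nonempty set $S\subseteq V$ is \textit{safe} if $w(C)\ge w(D)$ whenever a component $C$ of $G[S]$ is adjacent to a component $D$ of $G-S$. The least weight of a safe set is denoted by $\s(G,w)$, and the least weight of a connected safe set by $\cs(G,w)$. We write $G\in\G$ if these two numbers agree for every $w$.

Safe sets go back to Fujita, MacGillivray and Sakuma \cite{sf}, and their weighted version to Bapat et al.\ \cite{wsf}. Fujita, Jensen, Park and Sakuma \cite{cycle} proved that all cycles lie in $\G$ and asked for a description of $\G$. The main theorem of Fujita, Park and Sakuma \cite[Theorem~1.5]{FPS} addresses the bipartite case, and we know of no other proof of it. As we explain below, its `only if' part is false, so the statement has to be amended before it can be proved. The amendment uses the following graphs.

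A \textit{preorder} is a reflexive and transitive relation $\preceq$. Two elements $i,j$ are in the same \textit{class} if $i\preceq j\preceq i$.

\begin{defn}\label{def:D}
Let $p,q,r\ge0$ and let $\preceq$ be a preorder on $\{1,\ldots,r\}$. The bipartite graph $D(\preceq;p,q)$ consists of
\begin{itemize}
\item[\rm(1)] vertices $x,x_1,\ldots,x_r$ and $y,y_1,\ldots,y_r$, with the edge $xy$ and the edges $xy_i$ and $x_iy$ for all $i$;
\item[\rm(2)] an edge $x_iy_j$ whenever $i\preceq j$;
\item[\rm(3)] $p$ pendant vertices attached to $y$ and $q$ pendant vertices attached to $x$.
\end{itemize}
\end{defn}

Exchanging the two partite sets reverses $\preceq$ and exchanges $p$ and $q$. For $r=0$ we obtain the \textit{double stars} (trees of diameter at most three) other than $K_1$. If $p=q=0$, then the equality relation gives the \textit{book} $B_r=K_{1,r}\,\square\,K_2$, and the linear order on two elements gives $K_{3,3}-e$.

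\begin{thm}[Main Theorem]\label{thm:main}
The connected bipartite graphs in $\G$ are exactly the following:
\begin{itemize}
\item[\rm(I)] the even cycles;
\item[\rm(II)] the double stars;
\item[\rm(III)] the books $B_r$ with $r\ge1$;
\item[\rm(IV)] the graph $K_{3,3}-e$;
\item[\rm(V)] the graphs $D(\preceq;p,q)$ in which every class of $\preceq$ has at least two elements.
\end{itemize}
\end{thm}

The list in \cite{FPS} has the same items (I)--(IV). Its fifth item consists of graphs called $D(m,n;p,q)$ and $D^*(m,n;p,q)$, with $m\ge2$ and $n\ne1$. In our notation, these have one class of size $m$ if $n=0$. Otherwise they have two classes of sizes $m$ and $n$, which are comparable for $D$ and incomparable for $D^*$. Thus Theorem~\ref{thm:main} contains the `if' part of the earlier statement.

For a counterexample to the `only if' part, let $G_0=D(\preceq;0,0)$, where $\preceq$ has the three pairwise incomparable classes $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. In other words, $G_0$ consists of three disjoint $4$-cycles and an edge $xy$ dominating them. Proposition~\ref{prop:D} shows that $G_0\in\G$. Since $G_0$ has minimum degree three, it is not in (I)--(IV). Deleting the ends of its only dominating edge leaves three nontrivial components, whereas deleting $x$ and $y$ from $D(m,n;p,q)$ or $D^*(m,n;p,q)$ leaves at most two. Hence $G_0$ is missing from the list in \cite{FPS}. The same argument applies to any larger number of $4$-cycles.

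The gap is in Case~1 of \cite[Section~5.2]{FPS}. In the notation used there, all vertices of $D_0\cap Y$ are asserted to have the same neighborhood as $y^*$, but the argument covers only those that are isolated in $G-N[y^*]$. For $G_0$ and $x^*=x_1$, we have $D_0\cap Y=\{y_3,y_4,y_5,y_6\}$ and $N(y_3)\ne N(y_5)$.

Our proof first finds a dominating edge and then reads off the preorder. It needs two weight constructions in place of the four in \cite{FPS}. It does without zero weights, induction on the graph, and the diameter theorem for triangle-free graphs, and it treats (II)--(V) by one argument. The only result used without proof is K\H{o}nig's theorem. Ideas taken from earlier work are credited where they occur.

Section~\ref{sec:prel} collects elementary facts. Section~\ref{sec:not} gives the two weight constructions, Section~\ref{sec:in} shows that the listed graphs lie in $\G$, and Section~\ref{sec:main} shows that there are no others.

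\section{Preliminaries}\label{sec:prel}

A connected set $S$ is adjacent to every component of $G-S$. Hence it is safe if and only if every connected set disjoint from it weighs at most $w(S)$. In particular, a connected set carrying at least half of the total weight is safe. We use these facts without further mention.

For $Z\subseteq V$, let $N(Z)$ be the set of vertices outside $Z$ with a neighbor in $Z$, and let $N[Z]=Z\cup N(Z)$. The set $Z$ is \textit{dominating} if $N[Z]=V$. Two distinct vertices are \textit{twins} if they have the same neighbors.

In the rest of this section, $G$ is bipartite with partite sets $X$ and $Y$. A vertex is \textit{universal} if it is adjacent to the whole opposite partite set. Thus an edge is dominating if and only if both of its vertices are universal.

An \textit{end} of $G$ is a partition $(A,B,Z)$ of $V$ into nonempty sets such that $Z$ is connected, $N(Z)=B$, and $N(a)=B$ for every $a\in A$. Note that $A$ and $B$ lie in opposite partite sets. Ends are closely related to the moplexes of Berry and Bordat \cite{BB}, and they arise from a standard maximality argument.

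\begin{lem}\label{lem:extend}
If $K$ is connected and not dominating, then there is an end $(A,B,Z)$ with $K\subseteq Z$.
\end{lem}

\begin{proof}
Let $Z$ be a maximal connected nondominating set containing $K$, and put $B=N(Z)$ and $A=V\setminus N[Z]$. For each $b\in B$, the set $Z\cup\{b\}$ is dominating, so $b$ is adjacent to all of $A$. As $G$ has no triangle, $A$ is independent. Hence $N(a)=B$ for all $a\in A$.
\end{proof}

Suppose that $xy$ is a dominating edge, with $x\in X$ and $y\in Y$. For a set $U$ containing $x$ but not $y$, define
\begin{align*}
I(U)&=\{u\in X\setminus\{x\} : u\in U,\ N(u)\cap U=\emptyset\},\\
J(U)&=\{v\in Y\setminus\{y\} : v\notin U,\ N(v)\subseteq U\}.
\end{align*}
Since $x$ is universal, the components of $G[U]$ are the one containing $x$ and the single vertices of $I(U)$. Likewise, the components of $G-U$ are the one containing $y$ and the single vertices of $J(U)$.

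\section{Two obstructions and the graphs not in $\G$}\label{sec:not}

In both constructions, we choose a set $U$ and prescribe the weights of certain vertices. The other vertices are called \textit{light}. With $n=|V|$, a light vertex receives weight $1/n^2$ if it is in $U$, and $1/n$ otherwise. Thus the light vertices weigh less than $1$ in total, and those in $U$ weigh less than $1/n$ in total.

The first lemma develops the weightings of \cite[Lemmas~3.2 and~3.6]{FPS} into a single obstruction.

\begin{lem}\label{lem:bags}
Suppose that $G[U]$ has exactly $k\ge2$ components, and let $l\ge k$. Let $L_1,\ldots,L_k$ be connected sets in distinct components of $G[U]$, and let $R_0,R_1,\ldots,R_l$ be connected sets in distinct components of $G-U$. Call these sets bags, and assume that
\begin{itemize}
\item[\rm(i)] $L_i$ is adjacent to $R_j$ whenever $(i,j)\ne(1,0)$;
\item[\rm(ii)] at most one bag has more than one vertex;
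\item[\rm(iii)] every $L_i$ is a single vertex, or $N(L_1)\subseteq R_0\cup\cdots\cup R_l$.
\end{itemize}
Then $G\notin\G$.
\end{lem}

\begin{proof}
Let $M=2kn$. Spread weight evenly over each bag so that
\[
w(L_1)=M+k,\qquad w(L_i)=M+1\quad(i\ge2),\qquad w(R_j)=M\quad(j\ge0),
\]
and let all other vertices be light. Each component of $G[U]$ weighs at least $M+1$, and each component of $G-U$ weighs less. So $U$ is safe, and $w(U)<kM+2k$.

Suppose that $S$ is a connected safe set with $w(S)\le w(U)$. By (ii), a set meeting $k+1$ bags weighs at least $kM+M/n=kM+2k$. Hence $S$ meets at most $k$ bags, and in particular it misses some $R_j$. The missed bags weigh at least $(k+1)M>w(S)$ in total, so their union is disconnected.

Suppose that $S$ misses some $L_i$ with $i\ge2$. By (i), the union of the missed bags can then be disconnected only if $S$ misses $L_1$ and meets all of $R_1,\ldots,R_l$. So $l=k$, no other bag is met, and $w(S)<kM+1$. But $S$ misses the connected set $R_0\cup L_2\cup\cdots\cup L_k$ of weight $kM+k-1$, a contradiction. Thus $S$ meets $L_2,\ldots,L_k$.

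Suppose that $S$ misses $L_1$. It meets at most one $R_j$, so $w(S)<kM+k$. But $L_1$ and $k-1$ missed bags among $R_1,\ldots,R_l$ form a connected set of weight $kM+k$, a contradiction.

Therefore $S$ meets every $L_i$ and no $R_j$. As $S$ is connected, it meets $N(L_1)$, so every $L_i$ is a single vertex by (iii). Now $S$ contains all the $L_i$ and, being connected, also a light vertex outside $U$. This gives $w(S)>w(U)$, a contradiction.
\end{proof}

The second lemma is a special case of \cite[Lemma~3.1]{FPS}, and we use essentially the same weights.

\begin{lem}\label{lem:far}
Let $G\in\G$. If each of two vertices $u_1,u_2$ is pendant or has a twin, then $\dist(u_1,u_2)\le3$.
\end{lem}

\begin{proof}
Suppose that $\dist(u_1,u_2)\ge4$. Let $U_i$ consist of $N(u_i)$ and, if $u_i$ is not pendant, one twin of $u_i$. Put $U=U_1\cup U_2$. Each $U_i$ is connected, and the sets $U_1\cup\{u_1\}$ and $U_2\cup\{u_2\}$ are disjoint and nonadjacent. Give weight $3$ to $u_1$ and one of its neighbors, give weight $2$ to $u_2$ and one of its neighbors, and let all other vertices be light. Then $U$ is safe and $w(U)<5+1/n$.

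Let $S$ be a connected safe set with $w(S)\le w(U)$. Since $w(S)<6$, it contains exactly one of the two adjacent vertices of weight $3$. It also contains one of the two adjacent vertices of weight $2$, since otherwise $w(S)<4$. Being connected, it contains a light vertex outside $U$. Hence $w(S)\ge5+1/n$, a contradiction.
\end{proof}

\section{Cycles, preorders and the graphs in $\G$}\label{sec:in}

The next result is from \cite{cycle}. We include a short proof, which uses the same half-cycles as the original one.

\begin{prop}[\cite{cycle}]\label{prop:cycle}
Every cycle is in $\G$.
\end{prop}

\begin{proof}
Let $U$ be a safe set with $k\ge2$ components, and put $\Delta=w(U)-w(V\setminus U)$. Let $w_i$, $i\in\mathbb Z_{2k}$, be the weights of the components of $G[U]$ and $G-U$ in cyclic order. Since $U$ is safe, $\sum_i|w_{i+1}-w_i|=2\Delta$. The triangle inequality along the two routes from $i$ to $i+k$ gives $|w_{i+k}-w_i|\le\Delta$. Put
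\[
f(i)=(w_i+\cdots+w_{i+k-1})-(w_{i+k}+\cdots+w_{i+2k-1}).
\]
Then $f(k)=-f(0)$ and $|f(i+1)-f(i)|\le2\Delta$, so $|f(i)|\le\Delta$ for some $i$. The heavier of the two corresponding arcs weighs at least $w(V)/2$ and at most $(w(V)+\Delta)/2=w(U)$. Hence $\cs(G,w)\le w(U)$.
\end{proof}

The exchanges in the next proof are adapted from Lemmas~2.3 and~4.1 and Propositions~4.5 and~4.6 of \cite{FPS}. Transitivity allows us to apply them to all the graphs at once.

\begin{prop}\label{prop:D}
Let $G=D(\preceq;p,q)$. If every class has at least two elements, or if $G$ is a book or $K_{3,3}-e$, then $G\in\G$.
\end{prop}

\begin{proof}
Suppose that $U$ is a safe set with $w(U)<\cs(G,w)$. Then $U$ is disconnected. Every set containing both $x$ and $y$ is connected, so $U$ does not contain both. If it contains neither, let $C$ be a lightest component of $G[U]$. The connected set $V\setminus U$ is adjacent to every component of $G[U]$ and weighs at most $w(C)$. So $V\setminus C$ is a connected safe set of weight at most $w(U)$, a contradiction.

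By symmetry, we may assume that $x\in U$ and $y\notin U$. Let $C$ be the component of $G[U]$ containing $x$, and let $T$ be the component of $G-U$ containing $y$. Write $I=I(U)$, $J=J(U)$, $k=|I|\ge1$, and $J_u=N(u)\cap J$ for $u\in I$. Since $U$ is safe,
\begin{equation}\label{eq:safe}
w(T)\le w(u)\quad(u\in I),\qquad w(v)\le w(C)\quad(v\in J).
\end{equation}

\begin{clm}\label{clm:greedy}
For every $u\in I$, we have $w(u)+w(J_u)>w(I)$.
\end{clm}

\begin{proof}
Suppose that the connected set $F=\{u\}\cup J_u$ weighs at most $w(I)$. Then $F$ is not safe, so $w(F)<w(V\setminus F)$. Start with $(U\setminus\{u\})\cup T$, and add vertices of $J\setminus J_u$ one at a time as long as the weight is less than $w(F)$. This stops at $V\setminus F$ at the latest. The resulting set $S$ contains $x$ and $y$, and the components of $G-S$ are $F$ and single vertices of $J$. Thus $S$ is a connected safe set. By \eqref{eq:safe}, we have $w(S)\le w(U)$ if nothing was added, and $w(S)<w(F)+w(C)\le w(U)$ otherwise. This is a contradiction.
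\end{proof}

Let $a$ be a lightest vertex of $I$. Each vertex of $J_a$ weighs at most $w(a)$, so Claim~\ref{clm:greedy} gives
\begin{equation}\label{eq:large}
|J_u|\ge k\quad\text{for every $u\in I$ with $J_u\subseteq J_a$.}
\end{equation}
In particular $|J_a|\ge k$, so $a$ is not pendant, say $a=x_i$. If $y_j\in J_a$, then $x_j\in N(y_j)\subseteq U$, and $i\preceq j$ implies $N(x_j)\subseteq N(a)$. Hence $x_j\in I$ and $J_{x_j}\subseteq J_a$. Together with \eqref{eq:large}, this shows that
\[
|J_a|=k,\qquad I=\{x_j:y_j\in J_a\},\qquad J_u=J_a\ \text{ for all }u\in I.
\]

\noindent\textbf{(Case 1)} Suppose that $k\ge2$. The set $T$ and the vertices of $J_a$ form $k+1$ components of $G-U$, each adjacent to all components of $G[U]$. Let $T'$ be the heaviest of them, and put $S=(U\setminus\{a\})\cup T'$. Then $S$ is connected and $w(S)\le w(U)$.

Apart from single vertices of $J$, the only component of $G-S$ consists of $a$ and the other $k$ of these components. It weighs at most $w(a)+k\,w(T')$. On the other hand, $S$ consists of $k+1$ parts, namely $T'$, $C$ and the vertices of $I\setminus\{a\}$. Each part weighs at least $w(T')$, and since $k\ge2$, one of them weighs at least $w(a)$. So $S$ is safe, a contradiction.

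\medskip
\noindent\textbf{(Case 2)} Suppose that $k=1$, so that $I=\{x_i\}$ and $J_a=\{y_i\}$. If $j$ is in the class of $i$, then $x_j\in N(y_i)\subseteq U$ and $N(x_j)=N(x_i)$, so $x_j\in I$. Hence $\{i\}$ is a class, and $G$ is a book or $K_{3,3}-e$. In these graphs $p=q=0$ and $N(x_j)\subseteq\{y,y_i,y_j\}$ for $j\ne i$, so $y_j\in J$ would imply $x_j\in I$. Thus $J=\{y_i\}$.

Now $V$ is partitioned into the connected sets $C\cup T$ and $\{x_i,y_i\}$. Both weigh at most $w(U)$ by \eqref{eq:safe}, and the heavier one is safe, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The graph $K_1$ is trivially in $\G$, and Propositions~\ref{prop:cycle} and~\ref{prop:D} cover all other graphs in the list. For the converse, let $G\in\G$ be a bipartite graph with partite sets $X,Y$ and at least two vertices, and assume that $G$ is not a cycle.

\subsection{Finding a dominating edge}

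\begin{lem}\label{lem:balance}
Every end $(A,B,Z)$ of $G$ satisfies $|B|=1$ or $|B|=|A|+1$.
\end{lem}

\begin{proof}
Take $Z$ and the single vertices of $A\cup B$ as bags. If $2\le|B|\le|A|$, then Lemma~\ref{lem:bags} applies with $U=B$. If $|B|\ge|A|+2$, then it applies with $U=A\cup Z$ and $L_1\subseteq A$. Both contradict $G\in\G$.
\end{proof}

Write $Z_a=V\setminus N[a]$. Call a vertex $a$ \textit{thin} if it has degree two and $(\{a\},N(a),Z_a)$ is an end. By Lemma~\ref{lem:balance}, for every end $(A,B,Z)$,
\begin{equation}\label{eq:types}
\text{each vertex of $A$ is pendant, is thin, or has a twin in $A$.}
\end{equation}

\begin{lem}\label{lem:thin}
Let $a$ be a thin vertex.
\begin{itemize}
\item[\rm(i)] If $\dist(a,z)\ge3$, then $Z_a\setminus\{z\}$ is disconnected.
\item[\rm(ii)] If $K\supseteq N[a]$ is connected and not dominating, then $K\subseteq Z_{a'}$ for some thin vertex $a'$.
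\item[\rm(iii)] Every cycle through $a$ is dominating.
\item[\rm(iv)] Every vertex $v\ne a$ with $N(a)\subseteq N(v)$ is universal.
\end{itemize}
\end{lem}

\begin{proof}
(i) Both neighbors of $a$ have a neighbor in $Z_a\setminus\{z\}$. If this set were connected, then Lemma~\ref{lem:bags} would apply with $L_1=\{a\}$, $L_2=Z_a\setminus\{z\}$, $U=L_1\cup L_2$, $R_0=\{z\}$, and the neighbors of $a$ as $R_1$ and $R_2$.

(ii) By Lemma~\ref{lem:extend}, there is an end $(A',B',Z')$ with $K\subseteq Z'$. A vertex $a'\in A'$ has distance at least three from $a$. If $a'$ were pendant or had a twin (which would also lie in $Z_a$), then $Z_a\setminus\{a'\}$ would be connected, contrary to (i). So $A'=\{a'\}$ and $Z'=Z_{a'}$, and $a'$ is thin by \eqref{eq:types}.

(iii) A cycle $C$ through $a$ contains $N[a]$. If it is not dominating, then by (ii) it lies in $Z_{a'}$ for some thin vertex $a'$, and so $\dist(a',a)\ge3$. The path $C-a$ joins the two neighbors of $a$, so $Z_{a'}\setminus\{a\}$ is connected. This contradicts (i) for $a'$.

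(iv) The $4$-cycle on $N[a]\cup\{v\}$ is dominating by (iii). So each vertex of the partite set not containing $v$ is adjacent to $a$ or $v$, and hence to $v$.
\end{proof}

\begin{prop}\label{prop:edge}
The graph $G$ has a dominating edge.
\end{prop}

\begin{proof}
\textbf{(Case 1)} Suppose that $G$ has a thin vertex. As $G$ is not a cycle, there is a thin vertex $a$ with $N(a)=\{b,b'\}$ such that $b$ is not thin. It suffices to show that $b$ is universal. Indeed, a neighbor of $b'$ in $Z_a$ is then adjacent to both $b$ and $b'$, so it is universal as well by Lemma~\ref{lem:thin}~(iv).

Both $b$ and $b'$ have neighbors in the connected set $Z_a$, so $a$ lies on a cycle and $G-b$ is connected. Let $C$ be a shortest cycle through $a$, and let $c\ne a$ be the other neighbor of $b$ on $C$. Since $C$ has no chord, the path $C-\{a,b,c\}$, which contains $b'$, lies in one component $K$ of $G-N[b]$.

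As $G-b$ is connected, $b$ has no pendant neighbor. So if $K$ were the only component of $G-N[b]$, then $(\{b\},N(b),K)$ would be an end, and $b$ would be thin by Lemma~\ref{lem:balance}. Hence there are other components. Their vertices are exactly those not dominated by the connected set $K\cup\{a,b\}$. By Lemma~\ref{lem:thin}~(ii), one of these components, say $K'$, contains a thin vertex $a'$.

The cycle $C$ is dominating and lies in $K\cup\{a,b,c\}$, so $K'\subseteq N(c)$. Thus $K'$ is independent, which gives $K'=\{a'\}$ and $N(a')\subseteq N(b)$. By Lemma~\ref{lem:thin}~(iv), $b$ is universal.

\medskip
\noindent\textbf{(Case 2)} Suppose that $G$ has no thin vertex. Let $d=\diam(G)$. If $d\le2$, then $G$ is complete bipartite and we are done. So let $d\ge3$.

If a vertex $u$ has eccentricity $d$, then the ball of radius $d-2$ around $u$ is connected and not dominating. Lemma~\ref{lem:extend} gives an end $(A,B,Z)$ with all of $A$ at distance $d$ from $u$. Repeating this from a vertex of $A$, we find an end $(A',B',Z')$ with $A'$ at distance $d$ from $A$. By \eqref{eq:types} and Lemma~\ref{lem:far}, $d=3$. Hence any two vertices of the same partite set have a common neighbor, and we may assume that $A\subseteq X$ and $A'\subseteq Y$. We show that $B$ contains a universal vertex. By symmetry so does $B'$, and these two vertices form a dominating edge.

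Suppose that no vertex of $B$ is universal. Every vertex of $X$ has a neighbor in $B$, so $|B|\ge2$. As there is no thin vertex, $|B|=|A|+1\ge3$.

\begin{clm}
There is a connected set $P\subseteq Z$ with $A'\not\subseteq P$ and $2\le|N(P)\cap B|<|B|$.
\end{clm}

\begin{proof}
If some $u\in X$ is adjacent to at least two but not all vertices of $B$, take $P=\{u\}$. Otherwise each vertex of $X$ is adjacent to exactly one or to all vertices of $B$. Since no vertex of $B$ is universal, there are $u,u'\in X$ whose neighbors in $B$ are unique and distinct. Take $P=\{u,v,u'\}$, where $v$ is a common neighbor of $u$ and $u'$. Then $P\subseteq Z$ and $|N(P)\cap B|=2$. As $v$ is neither pendant nor thin, \eqref{eq:types} gives $A'\ne\{v\}$, so $A'\not\subseteq P$.
\end{proof}

Put $U=B\cup P$. The components of $G[U]$ are $P\cup(N(P)\cap B)$ and the single vertices of $B\setminus N(P)$, so their number $k$ satisfies $2\le k\le|A|$. Let $L_1$ be a vertex of $N(P)\cap B$, and let $L_2,\ldots,L_k$ be the vertices of $B\setminus N(P)$. Let $R_1,\ldots,R_{|A|}$ be the vertices of $A$, which are isolated in $G-U$. Finally, choose $a'\in A'\setminus P$ and let $R_0=N[a']\setminus P$. This is a connected set disjoint from $U\cup A$.

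Each vertex of $B\setminus N(P)$ has a common neighbor with $a'$, and that neighbor lies in $R_0$. Thus Lemma~\ref{lem:bags} applies, a contradiction.
\end{proof}

\subsection{Finding the preorder}

Let $xy$ be a dominating edge with $x\in X$ and $y\in Y$, and let $H=G-\{x,y\}$. We need one more consequence of Lemma~\ref{lem:bags}.

\begin{lem}\label{lem:IJ}
Let $U$ contain $x$ but not $y$, and suppose that $I(U)\ne\emptyset$. If $J'\subseteq J(U)$ and at most one pair in $I(U)\times J'$ is nonadjacent, then $|J'|\le|I(U)|$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{lem:bags} applies, with the vertices of $I(U)\cup\{x\}$ as the $L_i$ and the vertices of $J'\cup\{y\}$ as the $R_j$.
\end{proof}

A graph, possibly without vertices, is \textit{well-covered} if all its maximal independent sets have the same size. The next proof combines two known arguments about such graphs. The first examines a minimal graph of the form $H-N_H[W]$ that is not well-covered (see Zverovich \cite{Z}). The second gives the structure of well-covered bipartite graphs, due to Ravindra \cite{R} and, in terms of transitivity, to Villarreal \cite{Vi}.

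\begin{prop}\label{prop:preorder}
We have $G=D(\preceq;p,q)$ for some preorder $\preceq$ and some $p,q\ge0$.
\end{prop}

\begin{proof}
We first show that $H$ is well-covered. If not, let $W$ be maximal among the independent sets of $H$ for which $H'=H-N_H[W]$ is not well-covered. For each vertex $v$ of $H'$, the graph $H'-N_{H'}[v]$ is well-covered. So all maximal independent sets of $H'$ containing $v$ have the same size $f(v)$.

The function $f$ is not constant, but it agrees on any two nonadjacent vertices. It follows that $H'$ is complete bipartite, with nonempty partite sets $I\subseteq X$ and $J\subseteq Y$ of different sizes. By symmetry, let $|I|<|J|$. For $U=(X\setminus W)\cup(Y\cap W)$ we have $I(U)=I$ and $J(U)=J$, contrary to Lemma~\ref{lem:IJ}.

The isolated vertices of $H$ are pendant vertices of $G$ attached to $x$ or $y$. Deleting them from $H$ leaves a well-covered graph $H_0$. Both partite sets of $H_0$ are maximal independent sets, so they have the same size $r$, which is the independence number of $H_0$. K\H{o}nig's theorem states that the matching number and the independence number of a bipartite graph add up to its order. Hence $H_0$ has a perfect matching $x_1y_1,\ldots,x_ry_r$, with $x_i\in X$.

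Write $i\preceq j$ if $x_iy_j$ is an edge. This relation is reflexive. Suppose that $i\preceq j\preceq h$ but $i\not\preceq h$. A maximal independent set of $H_0$ containing $x_i$ and $y_h$ misses both $x_j$ and $y_j$. It therefore has fewer than $r$ vertices, a contradiction. So $\preceq$ is transitive.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Let $G=D(\preceq;p,q)$ as in Proposition~\ref{prop:preorder}. If every class has at least two elements, then $G$ is in (V). So assume that some class is a singleton.

\begin{clm}\label{clm:single}
If $\{i\}$ is a class, then $p=q=0$, and $j\preceq i\preceq h$ for all distinct $j,h$ with $j\preceq h$.
\end{clm}

\begin{proof}
Consider any $z\in Y\setminus N(x_i)$, and put
\[
U=N(y_i)\cup N(z)\cup\bigl(Y\setminus(N(x_i)\cup\{z\})\bigr).
\]
Then $x\in U$, $y\notin U$, $x_i\in I(U)$ and $y_i,z\in J(U)$. By Lemma~\ref{lem:IJ}, $I(U)$ contains a vertex $t\ne x_i$, and $N(t)\subseteq N(x_i)\cup\{z\}$. If $t$ were not adjacent to $z$, then $t$ would be a neighbor $x_g$ of $y_i$ with $y_g\in N(x_i)$. This gives $g\preceq i\preceq g$ with $g\ne i$, which is impossible. Hence
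\begin{equation}\label{eq:private}
\text{$z$ has a neighbor $t\ne x$ with $N(t)\setminus N(x_i)=\{z\}$.}
\end{equation}
In particular $z$ is not pendant, so $q=0$.

Let $j\preceq h$ with $j\ne h$, and suppose that $i\not\preceq h$. Then $y_j$ and $y_h$ both lie outside $N(x_i)$, and $N(y_j)\subseteq N(y_h)$. This contradicts \eqref{eq:private} for $z=y_j$. Thus $i\preceq h$. Exchanging $X$ and $Y$ gives $p=0$ and $j\preceq i$.
\end{proof}

By Claim~\ref{clm:single}, two distinct elements of one class would both belong to the singleton class, which is absurd. So all classes are singletons, $\preceq$ is a partial order, and the claim applies to every $i$.

If no two distinct elements are comparable, then $G$ is a book. Otherwise, let $j\prec h$. By the claim, every such pair consists of the least and the greatest element. A third element $i$ would satisfy $j\prec i$ and so would also be the greatest, which is impossible. Hence $r=2$ and $G=K_{3,3}-e$.
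\end{proof}

\begin{thebibliography}{9}

\bibitem{wsf}
Bapat R. B., Fujita S., Legay S., Manoussakis Y., Matsui Y., Sakuma T. and Tuza Zs.,
Safe sets, network majority on weighted trees,
\textit{Networks}, \textbf{71} (2018), 81--92.

\bibitem{BB}
Berry A. and Bordat J.-P.,
Separability generalizes Dirac's theorem,
\textit{Discrete Applied Mathematics}, \textbf{84} (1998), 43--53.

\bibitem{cycle}
Fujita S., Jensen T., Park B. and Sakuma T.,
On the weighted safe set problem on paths and cycles,
\textit{Journal of Combinatorial Optimization}, \textbf{37} (2019), 685--701.

\bibitem{sf}
Fujita S., MacGillivray G. and Sakuma T.,
Safe set problem on graphs,
\textit{Discrete Applied Mathematics}, \textbf{215} (2016), 106--111.

\bibitem{FPS}
Fujita S., Park B. and Sakuma T.,
Stable structure on safe set problems in vertex-weighted graphs,
\textit{ArXiv}:1909.02718 (2019). All references are to the arXiv text.

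\bibitem{R}
Ravindra G.,
Well-covered graphs,
\textit{Journal of Combinatorics, Information and System Sciences}, \textbf{2} (1977), 20--21.

\bibitem{Vi}
Villarreal R. H.,
Unmixed bipartite graphs,
\textit{ArXiv}:math/0606479 (2006).

\bibitem{Z}
Zverovich I. E.,
Weighted well-covered graphs and complexity questions,
\textit{DIMACS Technical Report} 2001-06 (2001).

\end{thebibliography}
\end{document}
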